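\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\clos}{\mathrm{clos}\,}
\newcommand{\cS}{\overline{\Sigma}{}}

\begin{document}

\title{Sturm global attractors from their connection graphs:\\
Orbit equivalence, and strong reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Sturm attractors are the global attractors of dissipative equations
\[
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\]
with Neumann boundary conditions and hyperbolic equilibria. Their connection graph records the heteroclinic orbits between equilibria of adjacent Morse index.

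\smallskip\noindent
We prove that this finite graph determines the flow. Every Sturm attractor is orbit equivalent to an explicit Volterra system on a simplicial complex built from its graph. In particular, two Sturm attractors are orbit equivalent if, and only if, their connection graphs are isomorphic.

\smallskip\noindent
Fiedler and Rocha showed that the connection graphs of the primitive 3-nose attractors are time reversible on the boundary sphere. They left open whether the flow itself is reversible. We show that it is, for all these attractors: an involutive homeomorphism of the whole sphere maps PDE orbits onto PDE orbits and reverses their direction.
\end{abstract}

\textbf{A connection graph lists finitely many orbits of a flow which, in general, contains high-dimensional families of them. For reaction, advection, and diffusion on an interval, we show that this short list loses no topological information about the dynamics on the attractor. Every symmetry of the graph extends to the flow. This includes the symmetries which reverse all arrows. Diffusion equations therefore possess invariant spheres, of any dimension, on which the forward and backward phase portraits are topologically the same.}

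\section{Introduction}\label{Intro}

We consider the equation
\begin{equation}\label{PDE}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,\qquad u_x=0\ \text{ at }x=0,1 .
\end{equation}
The phase space $X\subset C^1([0,1])$ is a fractional power space of the Neumann Laplacian in $L^2$, with exponent $3/4<\alpha<1$. \emph{Throughout, $f$ is $C^2$, the semiflow $\Phi^t$ of \eqref{PDE} is dissipative, and all equilibria are hyperbolic.} The map $(t,u)\mapsto\Phi^tu$ is $C^1$ for $t>0$; see \cite{he81}. The compact global attractor $\A=\A_f$ is called a \emph{Sturm attractor}. By backward uniqueness, $\Phi^t$ restricts to a continuous flow on $\A$, for $t\in\mathbb{R}$.

An \emph{orbit equivalence} of two flows is a homeomorphism which maps orbits onto orbits and preserves their time direction. A \emph{reversing equivalence} maps orbits onto orbits and reverses their direction. We call the flow on an invariant set $\Sigma$ \emph{strongly reversible} if there is a reversing equivalence $\mathcal{R}:\Sigma\to\Sigma$ with $\mathcal{R}^2=\mathrm{id}$.

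In \cite{design1}, Fiedler and Rocha introduced the primitive 3-nose attractors $\A_{rq}$. These are balls of dimension $r+q$, and their connection graphs are reversible on the boundary sphere. The case $r=1$ was proved in \cite{design1}, and the general case in \cite{design2}. That reversibility is a statement about a permutation of finitely many equilibria. Strong reversibility of the sphere was posed as an open problem in subsection 8.4 of \cite{design1}, even for $r=1$.

Behind this problem lies a more general one: does the connection graph determine the flow? For general gradient-like Morse-Smale flows, counting connections is not enough. Gurevich \cite{gu26}, for example, finds infinitely many inequivalent flows on $S^4$ with four equilibria and three heteroclinic orbits between the two saddles. For Sturm attractors, the known general criterion for orbit equivalence is equality of the Sturm permutations \cite{firo00}. But essentially different permutations can have the same graph; see \cite{firo96,firo20}. Moreover, that criterion does not compare a flow with its time reverse.

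We settle both problems. Theorem \ref{modelthm} provides a normal form for the flow on \emph{any} Sturm attractor, in terms of its connection graph alone. The classification by graphs follows in corollary \ref{classcor}, and strong reversibility for all $\A_{rq}$ in theorem \ref{nosethm}.

\section{Background and outline}\label{Back}

We first collect the results on \eqref{PDE} which we use. Let $\E$ be the finite set of equilibria. The linearization at $v\in\E$ has simple eigenvalues $\mu_0>\mu_1>\ldots$, with eigenfunctions $\varphi_j$ normalized by $\varphi_j(0)>0$. The Morse index $i(v)=\dim W^u(v)$ is the number of positive eigenvalues.

There is a continuous \emph{Lyapunov function} $V:\A\to\mathbb{R}$ which decreases strictly along nonconstant orbits \cite{ze68}. Each such orbit is heteroclinic, from some $v\in\E$ to some $w\in\E$, and we then write $v\leadsto w$. Stable and unstable manifolds intersect transversely \cite{he85,an86}. Hence $\leadsto$ is a strict partial order, along which $i$ decreases strictly. The \emph{connection graph} $\mathcal{C}$ has the vertex set $\E$ and the directed edges $v\leadsto w$ with $i(v)=i(w)+1$. The order $\leadsto$ is the transitive closure of $\mathcal{C}$; see \cite{firo96}. Conversely, $\mathcal{C}$ is the Hasse diagram of that order.

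The \emph{zero number} $z(\varphi)$ counts the strict sign changes of $\varphi$. We write $z(\varphi)=j_\pm$ if $z(\varphi)=j$ and $\pm\varphi(0)>0$. For example, $z(\varphi_j)=j_+$. The zero number of the difference of two distinct solutions does not increase with time. It drops strictly at multiple zeros, and in particular at zeros on the Neumann boundary \cite{an88}. Differences of distinct equilibria have no multiple zeros. For $v\leadsto w$ and any third equilibrium $E$, we therefore have
\begin{equation}\label{drop}
z(v-E)\geq z(w-E),\quad\text{and equality implies equal signs at }x=0 .
\end{equation}

For any two distinct solutions $u^1,u^2$ in $W^u(v)$, there exist $k<i(v)$ and $a\neq0$ such that
\begin{equation}\label{asym}
e^{-\mu_kt}\big(u^1(t)-u^2(t)\big)\to a\varphi_k\quad\text{in }X,\text{ as }t\to-\infty .
\end{equation}
See \cite{he85,brfi86}. Indeed, in coordinates on $W^u(v)$ the difference solves a linear ODE with exponentially convergent coefficients. The \emph{fast unstable manifold} $W^{j+1}(v)$ consists of $v$ and of the solutions $u^1$ for which \eqref{asym} holds with $u^2=v$ and $k\leq j$.

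Our main input is the Schoenflies theorem of Fiedler and Rocha \cite{firo14,firo15}. We use it in the form stated in section 1 of \cite{firo18} and section 1 of \cite{firo20}.
\begin{enumerate}[(S1)]
\item The unstable manifolds $W^u(v)$ are the open cells of a regular cell decomposition of $\A$. In particular, $\clos W^u(v)$ is a closed $i(v)$-ball with interior $W^u(v)$. Its boundary $\partial W^u(v)$ consists of the cells $W^u(w)$ with $v\leadsto w$.
\item For $0\leq j<i(v)$, let the \emph{hemisphere} $\Sigma^j_\pm(v)$ be the union of the cells $W^u(w)$ with $v\leadsto w$ and $z(w-v)=j_\pm$. Both hemispheres are nonempty, and
\[
\Sigma^j(v):=\bigcup_{k\leq j}\big(\Sigma^k_-(v)\cup\Sigma^k_+(v)\big)=\clos W^{j+1}(v)\setminus W^{j+1}(v)
\]
is a $j$-sphere. The closure of $\Sigma^j_\pm(v)$ is $\cS^j_\pm(v)=\Sigma^j_\pm(v)\cup\Sigma^{j-1}(v)$, where $\Sigma^{-1}(v):=\emptyset$.
\end{enumerate}
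If $\A=\clos W^u(\OO)$ for some equilibrium $\OO$, then $\A$ is called a \emph{Sturm ball}.

The \emph{Sturm permutation} compares the orders of the equilibria at $x=0$ and at $x=1$. It is represented by a meander, with the equilibria as vertices on a horizontal axis. The configuration $\mathcal{M}_{pq}$ of \cite{design1} has $2(p+q)+1$ vertices. Above the axis, $p$ nested arcs join the first $2p$ vertices, and $q$ nested arcs join the next $2q$. Below the axis, $p+q$ nested arcs join all vertices but the first. The three innermost arcs are the \emph{noses}. For $p=r(q+1)$ with $r,q\geq1$, this meander is realized by equations \eqref{PDE}. We write $\A_{rq}$ for the attractor of any such equation.

\begin{thm}[Fiedler, Rocha]\label{FRthm}
The attractor $\A_{rq}=\clos W^u(\OO)$ is a Sturm ball of dimension $r+q$. There is an involution $R$ of $\E\setminus\{\OO\}$ such that
\begin{equation}\label{weak}
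v\leadsto w\quad\Longleftrightarrow\quad Rw\leadsto Rv .
\end{equation}
\end{thm}

For $rq>1$, these are theorems 1.6 and 1.7 of \cite{design2}. For $r=q=1$ the attractor is a triangle \cite{design1}, and $R$ swaps each corner with the opposite side.

We also use three standard facts from topology. As usual, PL means piecewise linear.
\begin{enumerate}[(T1)]
\item Cones over PL balls or spheres are PL balls. Two PL $j$-balls which intersect exactly in their common boundary form a PL sphere. Two PL $j$-balls which intersect in a PL $(j-1)$-ball, contained in both boundaries, form a PL ball. The closed complement of a PL $j$-ball in a PL $j$-sphere is a PL ball. Links of simplices in PL spheres are PL spheres. See chapters 2 and 3 of \cite{rosa72}.
\item A compact topological manifold with boundary is an absolute neighborhood retract \cite{han51}, and its boundary has a collar \cite{br62}.
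\item A compact contractible topological $n$-manifold with boundary homeomorphic to $S^{n-1}$ is a closed $n$-ball. This follows from the generalized Schoenflies theorem and the topological Poincar\'e conjecture, which is known in all dimensions. See section 3 of \cite{gkl22}.
\end{enumerate}

Several ideas below have predecessors. Mischaikow \cite{mi95} mapped attractors of Chafee-Infante type onto an explicit model flow. McCord \cite{mc00} used model flows on the simplicial complex of a partial order, and obtained surjective semiconjugacies from Conley index information. Our model is of his type; the new point is that we obtain a homeomorphism. Rebuilding a space from its broken gradient orbits is an idea of Cohen, Jones, and Segal \cite{cjs95}; see \cite{cali26,fo26} for recent developments. The cubical spaces of section \ref{Model} are instances of the construction of Boardman and Vogt \cite{bovo73}. The inductive use of (T3) follows the example of Galashin, Karp, and Lam \cite{gkl22} in total positivity.

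Section \ref{Model} introduces the model, and section \ref{Res} states our results. In section \ref{Broken} we show that the broken orbits between two equilibria form a contractible manifold with boundary. In section \ref{Hemi}, zero numbers show that the equilibria between them span a simplicial sphere. Section \ref{Proofs} combines these facts. It identifies each manifold of broken orbits as a ball, and matches these balls with those of the model. We conclude with examples and limitations in section \ref{Dis}.

\section{Chains, simplices, and a Volterra flow}\label{Model}

A \emph{chain} is a subset of $\E$ which is totally ordered by $\leadsto$. The \emph{order complex} of $P\subseteq\E$ is
\begin{equation}\label{Delta}
\Delta(P):=\Big\{\xi\in[0,1]^{\E}\ \Big|\ \sum_E\xi_E=1,\ \ \mathrm{supp}\,\xi\text{ is a chain in }P\Big\}.
\end{equation}
We identify each equilibrium with the corresponding vertex. On $\Delta(\E)$, consider
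\begin{equation}\label{volt}
\dot\xi_E=\xi_E\Big(\sum_{v\leadsto E}\xi_v-\sum_{E\leadsto w}\xi_w\Big),\qquad E\in\E .
\end{equation}
This is a Volterra system with an antisymmetric matrix, also known as a zero-sum replicator equation. \emph{Reversing the order $\leadsto$ changes the sign of the vector field.} We put $\widetilde V(\xi):=\sum_EV(E)\xi_E$.

For $v\leadsto w$, let $I(v,w):=\{E\mid v\leadsto E\leadsto w\}$, and define
\begin{equation}\label{Q}
\begin{aligned}
Q(v,w)&:=\{s\in[0,1]^{I(v,w)}\mid \mathrm{supp}\,s\text{ is a chain, possibly empty}\},\\
\partial Q(v,w)&:=\{s\in Q(v,w)\mid s_E=1\text{ for some }E\}.
\end{aligned}
\end{equation}
If $I(v,w)$ is empty, then $Q(v,w)$ is a point. Otherwise $Q(v,w)$ is the cone with apex $0$ over $\partial Q(v,w)$, and radial projection is a homeomorphism
\begin{equation}\label{dQ}
\partial Q(v,w)\cong\Delta(I(v,w)).
\end{equation}
For $s'\in Q(v,E)$ and $s''\in Q(E,w)$, define $s'*s''\in Q(v,w)$ by the entries of $s'$ and $s''$, the entry $1$ at $E$, and zeros elsewhere. This identifies $Q(v,E)\times Q(E,w)$ with the closed subset $\{s_E=1\}$ of $Q(v,w)$.

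Abbreviate $\xi_E^+:=\xi_E+\sum_{E'\leadsto E}\xi_{E'}$ and $\xi_E^-:=\xi_E+\sum_{E\leadsto E'}\xi_{E'}$. For $s\in Q(v,w)$, let
\begin{equation}\label{Gamma}
\Gamma(s):=\big\{\xi\in\Delta(\{v,w\}\cup I(v,w))\ \big|\ \xi_E=s_E\,\xi_E^+\,\xi_E^-\text{ for all }E\in I(v,w)\big\}.
\end{equation}

\begin{prop}\label{modelprop}
Equation \eqref{volt} defines a flow on $\Delta(\E)$ with the following properties.
\begin{enumerate}[(i)]
\item Each open simplex is invariant, and the equilibria are the vertices. Every other orbit runs from the first to the last element of its support, and $\widetilde V$ decreases strictly along it.
\item The map $s\mapsto\Gamma(s)$ is a bijection from $Q(v,w)\setminus\partial Q(v,w)$ onto the set of closures of heteroclinic orbits from $v$ to $w$.
\item $\Gamma(s'*s'')=\Gamma(s')\cup\Gamma(s'')$.
\item For $s\in Q(v,w)$ and $V(w)\leq\lambda\leq V(v)$, there is a unique point $\beta(s,\lambda)\in\Gamma(s)$ at the level $\widetilde V=\lambda$. The map $\beta$ is continuous.
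\end{enumerate}
\end{prop}

\begin{proof}
Equation \eqref{volt} preserves supports and $\sum_E\xi_E$. On the simplex of a chain $E_0\leadsto\ldots\leadsto E_k$, use the coordinates $y_l:=\xi_{E_0}+\ldots+\xi_{E_{l-1}}$, with $0\leq y_1\leq\ldots\leq y_k\leq1$. Summation gives
\begin{equation}\label{logistic}
\dot y_l=-y_l(1-y_l),\qquad
\widetilde V=V(E_k)+\sum_{l=1}^k\big(V(E_{l-1})-V(E_l)\big)y_l .
\end{equation}
This proves (i).

The set $\Gamma(s)$ lies in the simplex of the chain $\{v,w\}\cup\mathrm{supp}\,s$. In that simplex, the equations \eqref{Gamma} read $y_{l+1}-y_l=s_{E_l}y_{l+1}(1-y_l)$ or, equivalently,
\begin{equation}\label{odds}
y_l(1-y_{l+1})=(1-s_{E_l})\,y_{l+1}(1-y_l),\qquad 1\leq l<k .
\end{equation}
Suppose all $s_{E_l}<1$. If one $y_l$ equals $0$ or $1$, then all $y_l$ coincide, and $\xi$ is $w$ or $v$. Otherwise \eqref{odds} prescribes the ratios of the numbers $y_l/(1-y_l)$. By \eqref{logistic}, each of these numbers is proportional to $e^{-t}$. Their ratios therefore single out exactly one orbit. Conversely, $\xi_v,\xi_w>0$ on any orbit from $v$ to $w$. Hence \eqref{Gamma} determines $s$ from any point of that orbit, and \eqref{odds} shows that all $s_E<1$. This proves (ii).

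For $s_{E_l}=1$, equation \eqref{odds} states that $y_{l+1}=1$ or $y_l=0$. Thus $\xi$ is supported in $\{E_0,\ldots,E_l\}$ or in $\{E_l,\ldots,E_k\}$. The remaining equations are then those of $\Gamma(s')$ or of $\Gamma(s'')$, respectively. This proves (iii).

Existence and uniqueness in (iv) follow from (i)--(iii). By \eqref{Gamma}, the graph of $\beta$ is closed. Since $\Delta(\E)$ is compact, $\beta$ is continuous.
\end{proof}

\section{Orbit equivalence and reversibility: main results}\label{Res}

Our first theorem holds without restrictions on the dimension or on the number of noses.

\begin{thm}\label{modelthm}
For every Sturm attractor $\A$ there is an orbit equivalence
\[
\Psi:\ \Delta(\E)\longrightarrow\A
\]
from the Volterra flow \eqref{volt} to the PDE flow \eqref{PDE}. It satisfies $\Psi(v)=v$ for all $v\in\E$, and $V\circ\Psi=\widetilde V$.
\end{thm}

Call $P\subseteq\E$ \emph{convex} if $I(v,w)\subseteq P$ for all $v\leadsto w$ in $P$. Let $\A(P)$ consist of $P$ and of all heteroclinic orbits between elements of $P$.

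\begin{thm}\label{liftthm}
Let $P\subseteq\E_f$ and $P'\subseteq\E_g$ be convex sets of equilibria in two Sturm attractors. Every order isomorphism $\phi:P\to P'$ extends to an orbit equivalence $\widehat\phi:\A_f(P)\to\A_g(P')$. Every order anti-isomorphism extends to a reversing equivalence. The extensions can be chosen to respect identities and compositions.
\end{thm}

Both theorems are proved in section \ref{Proofs}. Here we derive their consequences.

\begin{cor}\label{classcor}
Two Sturm attractors are orbit equivalent if, and only if, their connection graphs are isomorphic as directed graphs.
\end{cor}

\begin{proof}
Isomorphisms of the graphs are the same as isomorphisms of the orders $\leadsto$. Any orbit equivalence restricts to such an isomorphism. The converse is theorem \ref{liftthm} for $P=\E_f$ and $P'=\E_g$.
\end{proof}

\begin{cor}\label{revcor}
The flow on the boundary sphere of a Sturm ball $\clos W^u(\OO)$ is strongly reversible if, and only if, some involution $R$ of $\E\setminus\{\OO\}$ satisfies \eqref{weak}. Every such $R$ extends to an involutive reversing equivalence $\mathcal{R}$ of the sphere.
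\end{cor}

\begin{proof}
The set $P=\E\setminus\{\OO\}$ is convex, and $\A(P)=\partial W^u(\OO)$ by (S1). Put $\mathcal{R}:=\widehat R$. Then $\mathcal{R}^2=\widehat{R^2}=\mathrm{id}$. Conversely, restrict $\mathcal{R}$ to the equilibria.
\end{proof}

With theorem \ref{FRthm}, this solves the problem posed in \cite{design1}.

\begin{thm}\label{nosethm}
For all $r,q\geq1$, the PDE flow on the boundary sphere $\partial\A_{rq}\cong S^{r+q-1}$ of the primitive 3-nose attractor is strongly reversible. The reversor $\mathcal{R}$ can be chosen to extend the graph reversor $R$ of theorem \ref{FRthm}.
\end{thm}

Poincar\'e duality of the cell complex was proposed in \cite{design1} as a first step towards theorem \ref{nosethm}. The normal form shows that the dual cells are always given by stable manifolds.

\begin{cor}\label{dualcor}
The following holds in every Sturm attractor, for all $v\leadsto w$.
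\begin{enumerate}[(i)]
\item The closure of $W^u(v)\cap W^s(w)$ is a closed ball of dimension $i(v)-i(w)$.
\item The set $W^s(w)\cap\partial W^u(v)$ is the interior of a closed ball of dimension $i(v)-i(w)-1$. For fixed $v$, these sets form the regular cell decomposition of $\partial W^u(v)$ which is dual to that by unstable manifolds.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{intcor} below shows that $S:=\Delta(I(v,w))$ is a sphere of dimension $i(v)-i(w)-2$. Apply $\Psi^{-1}$ and proposition \ref{modelprop}(i). The closure in (i) becomes the join of $S$ with the edge $vw$. The set in (ii) becomes the cone over $S$ with apex $w$, minus its base. This is the open dual cell of $w$.
\end{proof}

\section{Broken heteroclinic orbits}\label{Broken}

\subsection{Compactness}

We parametrize orbits by the values of $V$. A \emph{path from} $v\in\E$ is a continuous map $\gamma:\mathbb{R}\to\A$ with the following properties, for some $\lambda_0\leq V(v)$:
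\begin{enumerate}[(i)]
\item $\gamma(\lambda)=v$ for $\lambda\geq V(v)$, and $\gamma(\lambda)=\gamma(\lambda_0)$ for $\lambda\leq\lambda_0$;
\item $V(\gamma(\lambda))=\lambda$ for $\lambda_0\leq\lambda\leq V(v)$;
\item near any $\lambda$ with $\gamma(\lambda)\notin\E$, the values of $\gamma$ lie on the orbit of $\gamma(\lambda)$.
\end{enumerate}
Let $\T(v)$ be the space of paths from $v$, with the uniform metric. The \emph{endpoint} $\pi(\gamma):=\gamma(\lambda_0)=\gamma(\min_{\A}V)$ depends continuously on $\gamma$. For $v\leadsto w$, put
\[
\T(v,w):=\pi^{-1}(w)\subset\T(v).
\]
Each path in $\T(v,w)$ is a concatenation $\gamma_1*\ldots*\gamma_k$ of heteroclinic orbits along a chain $v=v_0\leadsto\ldots\leadsto v_k=w$, in a unique way. We call the path \emph{broken} if $k\geq2$. Concatenation $\T(v,E)\times\T(E,w)\to\T(v,w)$ is continuous.

\begin{lem}\label{cptlem}
The spaces $\T(v)$ and $\T(v,w)$ are compact. The endpoint map restricts to a homeomorphism $\pi^{-1}(W^u(v))\to W^u(v)$.
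\end{lem}

\begin{proof}
Suppose $\gamma_n\in\T(v)$ and $u_n:=\gamma_n(\lambda_n)\to u\notin\E$. For any $t>0$ we have $V(\Phi^{-t}u)>V(u)>V(\Phi^tu)$. Hence there is $\theta>0$ such that, for all large $n$,
\begin{equation}\label{segment}
\gamma_n\big([\lambda_n-\theta,\lambda_n+\theta]\big)\subseteq\Phi^{[-t,t]}u_n .
\end{equation}

Assume that $\T(v)$ is not equicontinuous. Then there are paths $\gamma_n$ and intervals $J_n$, with lengths tending to zero, such that $\mathrm{diam}\,\gamma_n(J_n)\geq\varepsilon>0$. The sets $\gamma_n(J_n)$ are connected, and $\E$ is finite. They therefore contain points $u_n$ at a uniformly positive distance from $\E$. A subsequence converges to some $u\notin\E$. For small $t$, inclusion \eqref{segment} contradicts the lower bound on the diameters.

By \eqref{segment}, property (iii) passes to uniform limits. So do (i) and (ii). The Arzel\`a-Ascoli theorem now gives compactness.

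The only path from $v$ to a point of $W^u(v)$ is the backward orbit of that point. The restriction of $\pi$ is therefore a continuous bijection. It is a closed map, because $\T(v)$ is compact and we restrict to a full preimage.
\end{proof}

\subsection{Gluing}

The next proposition is familiar from finite-dimensional Morse theory; see for example \cite{we12}. We prove it for our semiflow, by the boundary value method of Shilnikov \cite{sh67}.

\begin{prop}\label{glueprop}
For $v\leadsto w$, the space $\T(v,w)$ is a compact topological manifold of dimension $i(v)-i(w)-1$. Its boundary consists precisely of the broken paths.
\end{prop}

Near an equilibrium $E$, write \eqref{PDE} for $u=E+\psi$ as $\psi_t=L\psi+G(\psi)$. Here $G:X\to L^2$ satisfies $G(0)=0$ and $DG(0)=0$, and $DG$ is locally Lipschitz. Let $P^s,P^u$ be the stable and unstable spectral projections of $L$.

\begin{lem}\label{passlem}
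For any small $\delta>0$ there exists $\varepsilon>0$ with the following property. Let $0<T<\infty$, and let $\eta\in P^sX$, $\zeta\in P^uX$ have norms less than $\varepsilon$. Then exactly one solution on $[0,T]$ satisfies
\[
\sup_t\|\psi(t)\|\leq\delta,\qquad P^s\psi(0)=\eta,\qquad P^u\psi(T)=\zeta .
\]
The maps $\mathrm{in}(\eta,\zeta,T):=E+\psi(0)$ and $\mathrm{out}(\eta,\zeta,T):=E+\psi(T)$ are continuous, and $C^1$ in $(\eta,\zeta)$. For $T\to\infty$ they converge uniformly, together with these derivatives. The limit $\mathrm{in}(\eta,\zeta,\infty)$ is the graph parametrization of $W^s_{\mathrm{loc}}(E)$ by $\eta$. The limit $\mathrm{out}(\eta,\zeta,\infty)$ is that of $W^u_{\mathrm{loc}}(E)$ by $\zeta$.
\end{lem}

\begin{proof}
The boundary value problem is equivalent to $\psi=\mathcal{B}_T(\eta,\zeta)+\mathcal{K}_TG(\psi)$, where
\begin{align*}
\mathcal{B}_T(\eta,\zeta)(t)&:=e^{Lt}\eta+e^{L(t-T)}\zeta,\\
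(\mathcal{K}_Tg)(t)&:=\int_0^te^{L(t-\tau)}P^sg(\tau)\,d\tau-\int_t^Te^{L(t-\tau)}P^ug(\tau)\,d\tau .
\end{align*}
By hyperbolicity, the kernels are bounded by $C|t-\tau|^{-\alpha}e^{-\nu|t-\tau|}$ as operators from $L^2$ to $X$, for some $\nu>0$. Thus $\mathcal{B}_T$ and $\mathcal{K}_T$ are bounded in the supremum norms, uniformly in $T$. For small $\delta$, and then small $\varepsilon$, we obtain a contraction of rate $1/2$ on the $\delta$-ball of $C([0,T],X)$, with a fixed point of norm at most $\delta/2$. That fixed point is $C^1$ in $(\eta,\zeta)$, with a Lipschitz constant independent of $T$.

For $T'$ near $T$, restriction or prolongation of $\psi$ solves the problem with data $(\eta,P^u\psi(T'),T')$. The Lipschitz bound therefore implies continuity in $T$.

The same contraction on half-lines yields the solutions $\psi^s(t;\eta)$, $t\geq0$, and $\psi^u(t;\zeta)$, $t\leq0$, in the local stable and unstable manifolds. These solutions and their derivatives with respect to $\eta,\zeta$ are $O(e^{-\nu|t|})$, after decreasing $\nu$ if necessary. Put $a(t):=\psi^s(t)$ and $b(t):=\psi^u(t-T)$. Then $a+b$ solves our fixed point equation up to the remainder
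\[
\mathcal{B}_T\big(P^sb(0),P^ua(T)\big)-\mathcal{K}_T\big(G(a+b)-G(a)-G(b)\big).
\]
Since $DG$ is Lipschitz, the argument of $\mathcal{K}_T$ is $O(\|a\|\,\|b\|)$ at each $t$. Its derivative with respect to $(\eta,\zeta)$ is $O(\|b\|\,\|Da\|+\|a\|\,\|Db\|)$. Hence the remainder and its derivative are $O(e^{-\nu T})$. Apply the contraction estimate to the equation, and then to its derivative. This gives $\psi-(a+b)=O(e^{-\nu T})$ in $C^1$ with respect to $(\eta,\zeta)$. Evaluation at $t=0$ and $t=T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of proposition \ref{glueprop}]
We construct a chart at $\gamma=\gamma_1*\ldots*\gamma_k$, with chain $v=v_0\leadsto\ldots\leadsto v_k=w$ and $k\geq1$. Apply lemma \ref{passlem} at each $v_l$, with disjoint closed $\delta$-balls which contain no further equilibria.

On the orbit $\gamma_l$, choose an early point $a_l$ and a late point $b_l=\Phi^{\tau_l^0}a_l$. We require the backward orbit of $a_l$ to stay within $\delta/2$ of $v_{l-1}$, and the forward orbit of $b_l$ to stay within $\delta/2$ of $v_l$. We also require $\zeta^0_{l-1}:=P^u(a_l-v_{l-1})$ and $\eta_l^0:=P^s(b_l-v_l)$ to have norms less than $\varepsilon$. Let $\dot a_l,\dot b_l$ denote the velocities at these points. Choose bounded linear functionals $A_l,B_l$ on $X$ with $A_l\dot a_l=B_l\dot b_l=1$.

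\emph{Step 1: matching.} Our unknowns are $\mathbf{x}=(\zeta_{l-1},\eta_l,\tau_l)_{1\leq l\leq k}$. The passage times $\mathbf{T}=(T_1,\ldots,T_{k-1})\in(0,\infty]^{k-1}$ are parameters, and $T_0=T_k:=\infty$. Let $\mathrm{in}_l,\mathrm{out}_l$ be the maps of lemma \ref{passlem} at $v_l$, evaluated at $(\eta_l,\zeta_l,T_l)$. Note that $\mathrm{out}_0$ only involves $\zeta_0$, and $\mathrm{in}_k$ only involves $\eta_k$. For $1\leq l\leq k$, we solve
\begin{equation}\label{match}
A_l(\mathrm{out}_{l-1}-a_l)=0,\qquad B_l(\mathrm{in}_l-b_l)=0,\qquad
\Phi^{\tau_l}(\mathrm{out}_{l-1})-\mathrm{in}_l=0 .
\end{equation}
The path $\gamma$ provides a solution $\mathbf{x}^0$ at $\mathbf{T}=\infty:=(\infty,\ldots,\infty)$. At that parameter, the $k$ groups of equations decouple. The linearization of group $l$ is
\[
(a',b',\tau')\mapsto\big(A_la',\ B_lb',\ D\Phi^{\tau_l^0}(a_l)a'+\tau'\dot b_l-b'\big)\in\mathbb{R}^2\times X,
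\]
where $a'\in T_{a_l}W^u(v_{l-1})$, $b'\in T_{b_l}W^s(v_l)$, and $\tau'\in\mathbb{R}$. Its Fredholm index is $i(v_{l-1})-i(v_l)-1$. The third component is surjective, by transversality. Moreover, $(\dot a_l,0,-1)$ and $(0,\dot b_l,1)$ are mapped to $(1,0,0)$ and $(0,1,0)$. The full linearization is therefore surjective, with a kernel of dimension $m:=i(v)-i(w)-k$.

By lemma \ref{passlem}, the equations are continuous in $(\mathbf{x},\mathbf{T})$, and their $\mathbf{x}$-derivative is continuous at $(\mathbf{x}^0,\infty)$. The implicit function theorem with continuous parameters applies. The solutions near $(\mathbf{x}^0,\infty)$ form a continuous graph over a neighborhood of $(0,\infty)$ in
\begin{equation}\label{chart}
\mathbb{R}^m\times(0,\infty]^{k-1}.
\end{equation}
This is a topological manifold of dimension $i(v)-i(w)-1$. Its boundary is the set where $T_l=\infty$ for some $1\leq l<k$.

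\emph{Step 2: from solutions to paths.} Each solution of \eqref{match} defines a path in $\T(v,w)$. It consists of the orbits through $\mathrm{out}_0,\ldots,\mathrm{out}_{k-1}$, and it breaks precisely at the intermediate $v_l$ with $T_l=\infty$. Consider a convergent sequence of solutions. Any accumulation point of their paths contains the limits of the points $\mathrm{out}_l$, and hence the orbits through these limits. It is therefore the path of the limiting solution. Since $\T(v,w)$ is compact, the path depends continuously on the solution.

\emph{Step 3: from paths to solutions.} Let $\widetilde\gamma$ be close to $\gamma$. By \eqref{segment}, its points near $a_l$ lie on one short orbit segment. That segment crosses the hyperplane $A_l(u-a_l)=0$ transversely, at a unique point $\widetilde a_l$. Define $\widetilde b_l$ analogously. Both points, and the travel time $\tau_l$ between them, depend continuously on $\widetilde\gamma$.

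Between $\widetilde b_l$ and $\widetilde a_{l+1}$, the path stays in the $\delta$-ball around $v_l$. Either it passes in finite time $T_l$, or it breaks at $v_l$ and we put $T_l:=\infty$. This passage time is continuous in $\widetilde\gamma$. Indeed, consider a sequence of paths which converges to $\widetilde\gamma$. If their passage times accumulate at a finite $T$, then $\Phi^T\widetilde b_l=\widetilde a_{l+1}$ and $T_l=T$. If they accumulate at $\infty$, then the forward orbit of $\widetilde b_l$ remains in the closed $\delta$-ball. It must converge to $v_l$, and $T_l=\infty$.

Put $\zeta_{l-1}:=P^u(\widetilde a_l-v_{l-1})$ and $\eta_l:=P^s(\widetilde b_l-v_l)$. Uniqueness in lemma \ref{passlem}, and on half-lines, gives $\widetilde a_l=\mathrm{out}_{l-1}$ and $\widetilde b_l=\mathrm{in}_l$. Thus $\widetilde\gamma$ determines a solution of \eqref{match}, continuously. The maps of steps 2 and 3 are inverse to each other near $\gamma$ and $(\mathbf{x}^0,\infty)$. Hence \eqref{chart} is the required chart.
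\end{proof}

\subsection{Contractibility}

We now use that $\clos W^u(v)$ is a ball, including its boundary.

\begin{prop}\label{contrprop}
For $v\leadsto w$, the manifold $M:=\T(v,w)$ is contractible.
\end{prop}

\begin{proof}
By proposition \ref{glueprop} and (T2), there is a retraction $\rho:\mathcal{N}\to M$ of an open neighborhood $\mathcal{N}$ of $M$ in $\T(v)$. The compact set $\pi(\T(v)\setminus\mathcal{N})$ does not contain $w$. By (S1), the point $w$ lies on the boundary of the ball $\clos W^u(v)$. It therefore has a neighborhood $U$ in that ball which avoids $\pi(\T(v)\setminus\mathcal{N})$, and for which $U\cap W^u(v)$ is contractible. By lemma \ref{cptlem},
\[
Z:=\pi^{-1}\big(U\cap W^u(v)\big)\subseteq\mathcal{N}
\]
is contractible as well.

A collar of $\partial M$ provides a homotopy from $\mathrm{id}_M$ to a map $g:M\to M$ whose values are unbroken paths. Define truncation at the level $\ell$ by $(\chi_\ell\gamma)(\lambda):=\gamma(\max\{\lambda,\ell\})$. It is continuous in $(\ell,\gamma)$, and $\chi_{V(w)}$ is the identity on $M$. By compactness of $M$, we can choose $\ell>V(w)$ so close to $V(w)$ that
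\[
\pi(\chi_\ell M)\subseteq U,\qquad \chi_{\ell'}M\subseteq\mathcal{N}\quad\text{for }V(w)\leq\ell'\leq\ell .
\]
An unbroken path, truncated at the level $\ell$, ends in $W^u(v)$. Hence $\chi_\ell\,g(M)\subseteq Z$. We obtain homotopies
\[
\mathrm{id}_M\simeq g=\rho\,\chi_{V(w)}\,g\simeq\rho\,\chi_\ell\,g
\]
of maps from $M$ to $M$. The last map factors through $Z$, and is therefore null-homotopic.
\end{proof}

\section{Hemispheres and simplicial spheres}\label{Hemi}

A compact contractible manifold need not be a ball. To apply (T3), we have to know that the complexes $\Delta(I(v,w))$ are spheres. This is not a formal consequence of regularity (S1), because links in a triangulated sphere need not be simply connected. We use zero numbers to show that our spheres are PL.

The first lemma is a known type of estimate on hemispheres; compare proposition 3.1 of \cite{firo18}. We include a proof of the case we need.

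\begin{lem}\label{zlem}
Let $1\leq j<i(v)$. Let $c\neq c'$ be equilibria of Morse index $j$ in the same hemisphere $\Sigma^j_\pm(v)$. Then $z(c-c')\leq j-1$.
\end{lem}

\begin{proof}
We treat the sign $+$; the other case is analogous. By (S2), there are points of $W^{j+1}(v)$ which converge to $c$. By lemma \ref{cptlem}, their paths accumulate at a path from $v$ to $c$ in $\clos W^{j+1}(v)$. Its first heteroclinic orbit $u$ lies in $W^u(v)\cap\clos W^{j+1}(v)=W^{j+1}(v)$. The target of $u$ lies in $\Sigma^j(v)$, and hence has Morse index at most $j=i(c)$. Since Morse indices decrease along the path, that target is $c$ itself.

Now \eqref{asym} holds for $u-v$, with $k\leq j$. Since $z(c-v)=j_+$, zero number dropping forces $k=j$ and $a>0$. After a time shift, $a=1$. Choose an orbit $u'$ from $v$ to $c'$ in the same way. Then $u-u'=o(e^{\mu_jt})$ for $t\to-\infty$. Hence \eqref{asym} holds for $u-u'$ with some $k\leq j-1$, and $z(c-c')\leq k$.
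\end{proof}

\begin{lem}\label{signlem}
Let $1\leq j<i(v)$, and let $B$ be one of the closed hemispheres $\cS^j_\pm(v)$. Consider equilibria $c\in B$ with $i(c)=j$, and $w\in\Sigma^{j-1}_\iota(c)$ with $\iota\in\{+,-\}$.
\begin{enumerate}[(i)]
\item If $c'\in B$ is another equilibrium of Morse index $j$, and $c'\leadsto w$, then $c'(0)-c(0)$ has the sign $\iota$.
\item If $w\in\Sigma^{j-1}(v)$, then $w\in\Sigma^{j-1}_\iota(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), lemma \ref{zlem} and \eqref{drop} for $c'\leadsto w$ give
\[
j-1\geq z(c'-c)\geq z(w-c)=j-1 .
\]
In case (ii), the definition of $\Sigma^{j-1}(v)$ and \eqref{drop} for $v\leadsto c$ give
\[
j-1\geq z(v-w)\geq z(c-w)=j-1 .
\]
In both cases equality holds in \eqref{drop}. The signs at $x=0$ therefore agree.
\end{proof}

A regular cell complex is homeomorphic to the order complex of its cells, by a barycentric subdivision which respects subcomplexes \cite{bj84}. For the rest of this section, we identify each subcomplex $Y$ of $\A$ with the simplicial complex $\Delta(Y\cap\E)$. No flow is involved in this identification.

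\begin{prop}\label{PLprop}
For $0\leq j<i(v)$, each closed hemisphere $\cS^j_\pm(v)$ is a PL $j$-ball with boundary $\Sigma^{j-1}(v)$. Consequently, $\Sigma^j(v)$ is a PL sphere.
\end{prop}

The proof resembles a shelling, and the layer decompositions of pasting diagrams in \cite{ha24}. Here the order of the cells is supplied by the boundary values at $x=0$.

\begin{proof}
The second claim follows from the first, by (T1). We use induction on $j$, simultaneously for all $v$. For $j=0$, the hemispheres are points. Let $j\geq1$, and let $B$ be one of the sets $\cS^j_\pm(v)$.

In the $j$-sphere $\Sigma^j(v)$, the $j$-cells are dense, and each $(j-1)$-cell is a face of exactly two $j$-cells. By (S2), the two hemispheres are open in this sphere, and both their closures contain the equator $\Sigma^{j-1}(v)$. Therefore $B$ is the union of its closed $j$-cells. Moreover:
\begin{itemize}
\item[$(*)$] a $(j-1)$-cell of $B$ is a face of exactly one $j$-cell of $B$ if it lies in the equator, and of exactly two otherwise.
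\end{itemize}
The same statements hold for simplices in place of cells.

Enumerate the equilibria of Morse index $j$ in $B$ such that
\[
c_1(0)<c_2(0)<\ldots<c_n(0).
\]
The closed cell $D_l:=\clos W^u(c_l)$ is the cone over $\Sigma^{j-1}(c_l)$. By induction, it is a PL $j$-ball. Let $K_0$ be the cone over $\cS^{j-1}_-(v)$, with a new apex $a$. This is a PL $j$-ball as well. Put $K_l:=K_{l-1}\cup D_l$. We claim
\begin{equation}\label{sweep}
K_{l-1}\cap D_l=\cS^{j-1}_-(c_l).
\end{equation}

Both sides are subcomplexes of $\Sigma^{j-1}(c_l)$. Let $w$ be an equilibrium in $\Sigma^{j-1}_+(c_l)$. By lemma \ref{signlem}(i), it lies in no $D_k$ with $k<l$. By lemma \ref{signlem}(ii), it does not lie in $K_0$. This proves the inclusion $\subseteq$.

For the other inclusion, recall that the right hand side is the union of its closed $(j-1)$-cells. Thus let $w\in\Sigma^{j-1}_-(c_l)$ have Morse index $j-1$. If $w$ lies in the equator $\Sigma^{j-1}(v)$, then $w\in K_0$ by lemma \ref{signlem}(ii). Otherwise $(*)$ provides $k\neq l$ with $c_k\leadsto w$, and lemma \ref{signlem}(i) gives $k<l$. In either case, the closed cell of $w$ lies in $K_{l-1}$. This proves \eqref{sweep}.

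By $(*)$, each $(j-1)$-simplex of $K_n=K_0\cup B$ lies in at most two $j$-simplices. If $K_{l-1}$ is a PL $j$-ball, then the PL $(j-1)$-ball \eqref{sweep} must therefore lie in its boundary. It also lies in $\partial D_l$. By (T1), all $K_l$ are PL $j$-balls, successively.

It remains to remove $K_0$. Let $F$ be the cone over $\Sigma^{j-2}(v)$ with apex $a$. This is a PL $(j-1)$-ball; for $j=1$ it is the point $a$. By $(*)$, we have $\partial K_n=F\cup\cS^{j-1}_+(v)$. Let $K'$ be the cone over $\partial K_n$, with another new apex. Then $K_n\cup K'$ is a PL $j$-sphere. The balls $K_0$ and $K'$ intersect in $F$, which lies in both boundaries. Hence $K_0\cup K'$ is a PL $j$-ball. Its closed complement in the sphere is $B$. By (T1), $B$ is a PL ball. Its boundary is $\Sigma^{j-1}(v)$, by $(*)$.
\end{proof}

\begin{cor}\label{intcor}
For $v\leadsto w$, the complex $\Delta(I(v,w))$ is a PL sphere of dimension $i(v)-i(w)-2$. Here the sphere of dimension $-1$ is empty.
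\end{cor}

\begin{proof}
By (S1), there is a chain which starts at $w$ and contains one equilibrium of each Morse index $i(w),\ldots,0$. It spans a simplex of dimension $i(w)$ in the PL sphere $\Sigma^{i(v)-1}(v)=\Delta(\{E\mid v\leadsto E\})$. The link of that simplex is $\Delta(I(v,w))$. Now apply (T1).
\end{proof}

\section{From graphs to flows}\label{Proofs}

\subsection{Matching the broken orbits}

\begin{lem}\label{Hlem}
There are homeomorphisms $H_{vw}:Q(v,w)\to\T(v,w)$, for all $v\leadsto w$, which map $\partial Q(v,w)$ onto $\partial\T(v,w)$ and satisfy
\begin{equation}\label{functor}
H_{vw}(s'*s'')=H_{vE}(s')*H_{Ew}(s'')
\end{equation}
for all $E\in I(v,w)$, $s'\in Q(v,E)$, and $s''\in Q(E,w)$.
\end{lem}

\begin{proof}
We use induction on $n:=i(v)-i(w)-1$. For $n=0$, the space $Q(v,w)$ is a point. So is the contractible $0$-manifold $\T(v,w)$.

Let $n\geq1$. Each $s\in\partial Q(v,w)$ factors uniquely as $s=s^1*\ldots*s^k$, where $k\geq2$ and no factor has an entry $1$. Each path in $\partial\T(v,w)$ factors uniquely into at least two unbroken paths. Omitting subscripts, we define
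\[
H(s):=H(s^1)*\ldots*H(s^k).
\]
By the induction hypothesis, this is a bijection $\partial Q(v,w)\to\partial\T(v,w)$ which satisfies \eqref{functor}. By \eqref{functor}, it is continuous on each of the finitely many closed sets $\{s_E=1\}$. By compactness, it is a homeomorphism.

With \eqref{dQ} and corollary \ref{intcor}, we conclude $\partial\T(v,w)\cong S^{n-1}$. By propositions \ref{glueprop} and \ref{contrprop}, and by (T3), the manifold $\T(v,w)$ is a closed $n$-ball. It is therefore a cone over its boundary. The same holds for $Q(v,w)$. Radial extension of the boundary homeomorphism defines $H_{vw}$. Since \eqref{functor} only constrains boundary values, the induction is complete.
\end{proof}

\subsection{Proof of theorem \ref{modelthm}}

Put $\Psi(v):=v$ on the vertices. By proposition \ref{modelprop}, every other point of $\Delta(\E)$ has the form $\beta(s,\lambda)$ for unique $v\leadsto w$, $s\in Q(v,w)\setminus\partial Q(v,w)$, and $V(w)<\lambda<V(v)$. Define
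\begin{equation}\label{Psi}
\Psi\big(\beta(s,\lambda)\big):=\big(H_{vw}(s)\big)(\lambda).
\end{equation}
Likewise, every point of $\A\setminus\E$ has the form $\gamma(\lambda)$ for unique $v\leadsto w$, unbroken $\gamma\in\T(v,w)$, and $V(w)<\lambda<V(v)$. By lemma \ref{Hlem}, the map $\Psi$ is therefore a bijection which maps orbits onto orbits. It satisfies $V\circ\Psi=\widetilde V$, and hence preserves their direction.

It remains to prove continuity. By proposition \ref{modelprop}(iii) and \eqref{functor}, formula \eqref{Psi} holds on the whole compact space $Q(v,w)\times[V(w),V(v)]$. Its right hand side is continuous there. The continuous map $\beta$ is a quotient map onto its compact image. Hence $\Psi$ is continuous on that image. These finitely many closed images, together with the vertices, cover $\Delta(\E)$. Thus $\Psi$ is a continuous bijection of compact metric spaces, and so a homeomorphism. \qed

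\subsection{Proof of theorem \ref{liftthm}}

For each nonlinearity $f$, fix one equivalence $\Psi_f$ from theorem \ref{modelthm}. If $P$ is convex, then a chain lies in $P$ if, and only if, its first and last elements do. Proposition \ref{modelprop}(i) therefore gives $\Psi_f(\Delta(P))=\A_f(P)$.

An isomorphism or anti-isomorphism $\phi:P\to P'$ maps chains to chains. Relabeling coordinates by $(\phi_*\xi)_{\phi(E)}:=\xi_E$ defines a homeomorphism $\phi_*:\Delta(P)\to\Delta(P')$. If $\phi$ preserves the order, then $\phi_*$ maps solutions $\xi(t)$ of \eqref{volt} to solutions. If $\phi$ reverses the order, then the two sums in \eqref{volt} are interchanged, and $\phi_*\xi(-t)$ is a solution. Hence
\begin{equation}\label{lift}
\widehat\phi:=\Psi_g\circ\phi_*\circ\Psi_f^{-1}
\end{equation}
is the required extension. It respects identities and compositions, because $\phi\mapsto\phi_*$ does. \qed

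\section{Discussion}\label{Dis}

\subsection{Suspensions and other 3-nose meanders}

The boundary sphere of a suspension of $\A_{rq}$ is not reversible, because its Morse counts are not symmetric; see section 5 of \cite{design1}. By proposition 3.1 there, however, the lifted equilibria of $\partial\A_{rq}$ form a convex set and keep their order. By theorem \ref{liftthm}, every iterated suspension still contains a strongly reversible invariant sphere of dimension $r+q-1$.

The suspension of the non-Morse meander $\mathcal{M}_{22}$ gives a Sturm 3-ball with Morse counts $3,4,3,1$; see again \cite{design1}. The primitive ball $\A_{12}$ has the same counts. The 1-skeleton of a regular cell decomposition of $S^2$ has no loops and no cut vertices. With three vertices and four edges, it is a triangle with one doubled side, and this determines the faces. The two connection graphs are therefore isomorphic, and the attractors are orbit equivalent by corollary \ref{classcor}. Only one of the two meanders is a suspension. Hence their permutations are not related by the substitutions $u\mapsto-u$ and $x\mapsto1-x$.

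We have not determined which suspensions of non-Morse 3-nose meanders have reversible graphs. For any given Sturm ball, corollary \ref{revcor} reduces strong reversibility to that finite combinatorial question.

\subsection{Basins of attraction}

By corollary \ref{dualcor}(ii), the basin of a sink within the boundary sphere of any Sturm ball is the interior of a closed ball. Its basin boundary is a sphere of codimension one. On $\partial\A_{rq}$, the reversor satisfies
\[
\mathcal{R}\big(W^s(w)\cap\partial\A_{rq}\big)=W^u(Rw).
\]
The three closed basins, with all their intersections, are therefore homeomorphic images of the three closed cells of top dimension. For $r=1$, such a description of the basins was given in \cite{design1} for an ODE model, but not for the PDE.

\subsection{What the equivalence does not preserve}

The maps $\Psi$ and $\mathcal{R}$ are homeomorphisms which respect orbits. This is the notion of equivalence in \cite{firo00}, and the notion of strong reversibility in \cite{design1}. We do not claim differentiability, nor that travel times along orbits are preserved. The reversor is linear in the coordinates $\xi$, but the coordinate change $\Psi$ relies on (T3) and is not explicit.

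Finally, the equivalences of corollary \ref{classcor} cannot always respect the signed hemispheres. These determine the Sturm permutation \cite{firo20}, whereas the connection graph does not.

\end{document}
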